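\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\PM}{{\mathcal P}{\mathcal M}^\alpha_s}
\newcommand{\Px}{{\mathbb P}_{x_0}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fV}{{\mathfrak V}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\baselineskip=15pt

\title[Brauer group of parabolic moduli]{A short computation of the
Brauer group of a moduli space of parabolic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\PM$ be the moduli space of stable parabolic bundles of rank
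$n\geq 2$, with a given determinant of degree $d$, on a smooth complex
projective curve of genus $g\geq 2$, where $(g,n)\neq(2,2)$. Biswas and
Dey proved that $\Br(\PM)$ is generated by the universal projective
bundle restricted to a point of the curve, and that its order is the
greatest common divisor of $d$, $n$ and the parabolic multiplicities. We
give a short proof which treats all weights and any number of parabolic
points at once. It does not use variation of the weights, the Picard
group of any moduli space, or the corresponding theorem for ordinary
vector bundles, which comes out as a special case.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

For a smooth connected quasi--projective complex variety $Y$, the Brauer
group $\Br(Y)$ is identified with the \'etale cohomology group
$H^2(Y,\Gm)$. We will use four standard properties of it.
\begin{enumerate}
\item[(B1)] The restriction $\Br(Y)\to\Br(\CC(Y))$ is injective
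\cite[Ch.~IV, Corollary 2.6]{Mil}.

\item[(B2)] If $U\subset Y$ is open and $Y\setminus U$ has codimension at
least two, then $H^q(Y,\Gm)\to H^q(U,\Gm)$ is bijective for $q\leq 2$.
This is elementary for $q\leq 1$; for $q=2$ see \cite[\S~6]{Gr}.

\item[(B3)] The Brauer group of a complex affine space is zero
\cite[\S~6.1]{CS}.

\item[(B4)] For a Brauer--Severi variety $P\to Y$ of positive relative
dimension, the first terms of the Leray spectral sequence form an exact
sequence
$$
\Pic(P)\,\longrightarrow\,\ZZ\,\longrightarrow\,\Br(Y)
\,\longrightarrow\,\Br(P)\, .
$$
The first map is the degree on a fiber, and the second one sends $1$ to
the class of $P$, up to sign \cite[p.~193, Theorem 2]{Ga}.
\end{enumerate}

Let $X$ be a smooth connected complex projective curve of genus
$g\geq 2$, and let $n\geq 2$ be an integer with $(g,n)\neq(2,2)$. Choose
a line bundle $L$ on $X$, of degree $d$, and distinct points
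$p_1,\ldots,p_\ell\in X$, where $\ell\geq 0$. At each $p_i$ choose
positive integers $r_{i,1},\ldots,r_{i,a_i}$ with sum $n$, and real
weights
$$
0\,\leq\,\alpha_{i,1}\,<\,\cdots\,<\,\alpha_{i,a_i}\,<\,1\, .
$$
By a \emph{quasi--parabolic bundle} $E_*$ we mean a vector bundle $E$ on
$X$ of rank $n$ with $\det E\cong L$, together with flags
$$
E_{p_i}=F_{i,1}\supset\cdots\supset F_{i,a_i}\supset F_{i,a_i+1}=0\, ,
\qquad \dim F_{i,j}/F_{i,j+1}=r_{i,j}\, .
$$
Its parabolic slope is $(\deg E+\sum_{i,j}\alpha_{i,j}r_{i,j})/n$.
Subbundles and quotient bundles inherit filtrations, and hence parabolic
slopes. We call $E_*$ \emph{stable} if every nonzero proper subbundle $V$
has smaller parabolic slope than $E/V$.

The stable $E_*$ have a smooth quasi--projective moduli space $\PM$
\cite{MS}, \cite{MY}, and $X\times\PM$ carries a universal projective
bundle $\mathbb P$. For a point $x_0\in X$, write
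$$
\Px\,\longrightarrow\,\PM
$$
for the restriction of $\mathbb P$ to $\{x_0\}\times\PM$. Its fiber over
$E_*$ is the space $P(E_{x_0})$ of lines in $E_{x_0}$.

Our aim is a short proof of the following theorem of Biswas and Dey
\cite[Theorem 1.1]{BD}.

\begin{theorem}\label{thm}
Put
$$
m\,:=\,\gcd(d,\,n,\,r_{1,1},\ldots,r_{1,a_1},\ldots,
r_{\ell,1},\ldots,r_{\ell,a_\ell})\, .
$$
Then $\Br(\PM)\cong\ZZ/m\ZZ$, and the class of $\Px$ is a generator.
\end{theorem}

The case $\ell=0$ is due to Balaji, Biswas, Gabber and Nagaraj
\cite{BBGN}. Their argument, given in detail in \cite{BS}, depends on the
computation of Picard groups by Drezet and Narasimhan \cite{DN}. The proof
in \cite{BD} starts from that case. It passes to small weights by a
theorem of Thaddeus \cite{Th}, and then studies a bundle of flag varieties
over the moduli space of stable vector bundles. Biswas and Holla
\cite{BHl} obtained the case $\ell=0$ in another way, from the vanishing
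of the Brauer group of the moduli stack and the description of the line
bundles on it. That vanishing was extended to quasi--parabolic principal
bundles, with simple and simply connected group, in \cite{BC}.

We use none of these results. We embed $\Px$ in the stack of all pairs
$(E_*,v)$ with $v\in E_{x_0}$, stable or not. The complement has
codimension at least two, so Brauer classes and line bundles extend to
this stack (Section \ref{stack}). Every point of the stack factors through
an affine space, which gives $\Br(\Px)=0$ (Section \ref{brauer}). A single
point with an action of ${\rm GL}(m,\CC)$ shows that $m$ divides the fiber
degree of every line bundle, and determinants realize the degree $m$
(Section \ref{line}). The theorem then follows from (B4).

The individual devices have appeared before; the contribution here is to
combine them so that the results above are not needed. Applying (B4) to
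$\Px$, and mapping the generic point of $\Px$ to a space of extensions,
is the strategy of \cite{BBGN} and \cite{BS}. Passing to the whole stack
follows \cite{BHl}. Lemma \ref{codim} is the parabolic form of a familiar
dimension count (see the proof of \cite[Corollary 3.2]{Ho2}). Lemma
\ref{affine} rests on a general position argument found in \cite{At}, and
it is a variant of the ${\mathbb A}^1$--connectedness results of
\cite{HY} and \cite{CC}. Testing a line bundle at a non--stable point with
many automorphisms is a known way of ruling out Poincar\'e families
\cite{BHf}, \cite{He}.

\section{The stack of quasi--parabolic bundles}\label{stack}

In this section we enlarge $\Px$ to a stack on which there is no
stability condition.

The stack of vector bundles on $X$ of rank $k\geq 1$ and given degree has
dimension $k^2(g-1)$. The fibers of its determinant morphism to the Picard
\emph{scheme} of $X$ are smooth and connected, of dimension $k^2(g-1)-g$
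\cite[Section 1]{Ho1}. We always fix determinants in this sense. Thus no
isomorphism $\det E\cong L$ is part of the data, and automorphisms need
not have determinant one.

Let ${\mathbb F}_i$ be the variety of flags in $\CC^n$ of type
$(r_{i,1},\ldots,r_{i,a_i})$. The stack $\fM$ of all quasi--parabolic
bundles is a fiber bundle, with fiber $\prod_i{\mathbb F}_i$, over the
stack of bundles of rank $n$ and determinant $L$. Hence it is smooth and
connected, and
\begin{equation}\label{dim}
\dim\fM\,=\,n^2(g-1)-g+\sum\nolimits_i\dim{\mathbb F}_i\, .
\end{equation}
Let $\mathcal E$ be the universal bundle on $X\times\fM$. The stable
objects form an open substack $\fM^s$, and their only automorphisms are
the scalars. By the construction of the moduli space, $\fM^s\to\PM$ is a
$\Gm$--gerbe, along which $P({\mathcal E})$ descends to $\mathbb P$.

Let
$$
\fV\,\longrightarrow\,\fM
$$
be the total space of ${\mathcal E}\vert_{\{x_0\}\times\fM}$. It is the
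smooth connected stack of pairs $(E_*,v)$ with $v\in E_{x_0}$. A scalar
$t$ gives an isomorphism $(E_*,v)\to(E_*,tv)$. So the open substack on
which $E_*$ is stable and $v\neq 0$ is the bundle over $\PM$ with fibers
$(E_{x_0}\setminus\{0\})/\Gm$. In other words,
$$
\Px\,=\,\{(E_*,v)\mid E_*\text{ is stable and }v\neq 0\}\,\subset\,\fV\, .
$$

\begin{lemma}\label{codim}
The complement of $\Px$ in $\fV$ has codimension at least two.
\end{lemma}

\begin{proof}
The zero section has codimension $n\geq 2$, so it is enough to consider
$\fM\setminus\fM^s$. If $E_*$ is not stable, there is an exact sequence of
vector bundles
$$
0\,\longrightarrow\,V\,\longrightarrow\,E\,\longrightarrow\,W
\,\longrightarrow\,0\, ,
$$
with $V$ and $W$ of positive ranks $k$ and $k'$, such that the parabolic
slope of $V$ is at least that of $W$. Let $s_{i,j}$ and
$s'_{i,j}=r_{i,j}-s_{i,j}$ be the dimensions of the graded pieces of the
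induced filtrations of $V_{p_i}$ and $W_{p_i}$. Put
$$
\delta\,:=\,k'\deg V-k\deg W\, ,\qquad
c_i\,:=\,\sum_{j>h}s_{i,j}\,s'_{i,h}\, .
$$
Multiplying the inequality of slopes by $kk'$ gives
\begin{equation}\label{slope}
0\,\leq\,\delta+\sum_{i,j,h}(\alpha_{i,j}-\alpha_{i,h})\,s_{i,j}\,s'_{i,h}
\,\leq\,\delta+\sum_i c_i\, ,
\end{equation}
because $\alpha_{i,j}-\alpha_{i,h}$ is less than $1$ for $j>h$ and is at
most $0$ for $j\leq h$.

Fix $k$, $\deg V$ and the $s_{i,j}$, and let $\mathfrak S$ be the stack of
pairs $(E_*,V)$ with these invariants. Its dimension is the sum of three
terms.
\begin{itemize}
\item The pairs $(V,W)$ with $\det V\otimes\det W\cong L$ contribute
$(k^2+k'^2)(g-1)-g$.

\item The extensions of a given $W$ by a given $V$ contribute
$$
\dim\Ext^1(W,V)-\dim\Hom(W,V)\,=\,kk'(g-1)-\delta\, ,
$$
by Riemann--Roch.

\item The flags at each $p_i$ contribute $\dim{\mathbb F}_i-c_i$.
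\end{itemize}
To check the last term, consider pairs consisting of a $k$--dimensional
subspace $B\subset\CC^n$ and a flag in ${\mathbb F}_i$. Every pair has an
adapted basis, so those with given $s_{i,j}$ form one
${\rm GL}(n,\CC)$--orbit. By homogeneity, its codimension may be computed
with either $B$ or the flag held fixed. With the flag fixed, its tangent
space consists of the filtration preserving maps in $\Hom(B,\CC^n/B)$, and
these have codimension $c_i$.

Since $n=k+k'$, we obtain from \eqref{dim} and \eqref{slope} that
$$
\dim\fM-\dim{\mathfrak S}\,=\,kk'(g-1)+\delta+\sum\nolimits_i c_i
\,\geq\,(n-1)(g-1)\,\geq\,2\, .
$$
Subbundles are parametrized by Quot schemes, so ${\mathfrak S}\to\fM$ is
representable and of finite type. Its image therefore has codimension at
least two. Countably many such images cover the closed substack
$\fM\setminus\fM^s$, and the lemma follows because $\CC$ is uncountable.
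\end{proof}

In particular, $\Px$ and $\PM$ are nonempty and connected. The weights
play no further role.

\begin{lemma}\label{extend}
The restriction $H^q(\fV,\Gm)\to H^q(\Px,\Gm)$ is bijective for $q\leq 2$.
Thus line bundles and Brauer classes on $\Px$ extend to $\fV$.
\end{lemma}

\begin{proof}
Choose a smooth cover $T_0\to\fV$ by a disjoint union of affine varieties,
and let $T_p$ be its $(p+1)$--fold fiber product over $\fV$. The diagonal
of $\fV$ is affine, so each $T_p$ is a disjoint union of smooth affine
varieties. Let $U_p\subset T_p$ be the inverse image of $\Px$. Restriction
is a morphism between the descent spectral sequences
$$
H^q(T_p,\Gm)\Longrightarrow H^{p+q}(\fV,\Gm)\, ,\qquad
H^q(U_p,\Gm)\Longrightarrow H^{p+q}(\Px,\Gm)
$$
of these covers \cite{St}. By Lemma \ref{codim} and (B2), it is bijective
on $E_1^{p,q}$ for all $p$ and all $q\leq 2$. These three rows determine
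the abutment in degrees at most two.
\end{proof}

\section{Brauer group of the projective bundle}\label{brauer}

In this section we show that $\Br(\Px)$ vanishes. By Lemma \ref{extend},
we are free to use families that have non--stable members.

\begin{lemma}\label{affine}
For any field $K\supset\CC$, every $\CC$--morphism $\Spec K\to\fV$ factors
as $\Spec K\to{\mathbb A}^N_\CC\to\fV$ for some $N$.
\end{lemma}

\begin{proof}
The morphism is given by a vector bundle $E$ on $X_K$ with
$\det E\cong L_K$, flags at the points $p_i$, and a vector at $x_0$.
Choose an integer $b$ such that $E(bx_0)$ is globally generated. The
$n\times(n-1)$ matrices of rank less than $n-1$ have codimension two.
Hence, in $H^0(X_K,E(bx_0))^{\oplus(n-1)}$, the tuples that are linearly
dependent at a given geometric point of $X_K$ have codimension two. Since
$X_K$ is a curve, the tuples that are dependent somewhere lie in a proper
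closed subset. As $K$ is infinite, some $K$--rational tuple avoids this
subset. It gives an exact sequence
\begin{equation}\label{ext}
0\,\longrightarrow\,S_K\,\longrightarrow\,E\,\longrightarrow\,Q_K
\,\longrightarrow\,0\, ,
\end{equation}
in which $S:={\mathcal O}_X(-bx_0)^{\oplus(n-1)}$ and
$Q:=L\otimes(\det S)^{-1}$ are both defined over $\CC$.

Regard $A:=\Ext^1_X(Q,S)$ as a complex affine space, and let
${\mathcal E}'$ be the tautological extension of $Q$ by $S$ on
$X\times A$. The class of \eqref{ext} is a point of
$\Ext^1_{X_K}(Q_K,S_K)=A(K)$, and the pullback of ${\mathcal E}'$ to this
point is $E$. For any $x\in X(\CC)$, the tautological extension splits
over the affine variety $\{x\}\times A$, so ${\mathcal E}'$ is trivial
there. After choosing trivializations for $x=p_1,\ldots,p_\ell$ and
$x=x_0$, we get a morphism
$$
A\times{\mathbb F}_1\times\cdots\times{\mathbb F}_\ell\times\CC^n
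\,\longrightarrow\,\fV
$$
through which the given $K$--point factors. A flag variety is covered by
the translates of its big cell. Hence the source is covered by open
subsets isomorphic to affine spaces, and one of them contains the image of
$\Spec K$.
\end{proof}

\begin{proposition}\label{vanish}
$\Br(\Px)=0$.
\end{proposition}

\begin{proof}
Let $K$ be the function field of $\Px$. By Lemma \ref{extend} and (B1),
the pullback
$$
H^2(\fV,\Gm)\,=\,\Br(\Px)\,\longrightarrow\,\Br(K)
$$
is injective. By Lemma \ref{affine} it factors through
$\Br({\mathbb A}^N_\CC)$, which is zero by (B3).
\end{proof}

\section{Line bundles on the projective bundle}\label{line}

It remains to find the degrees of line bundles on the fibers of $\Px$.

Let $\xi$ be a line bundle on $\fV$. For any $E_*$, the group
${\rm Aut}(E_*)$ acts on the fiber of $\xi$ at $(E_*,0)$. In particular, a
scalar $t$ acts as $t^{w}$ for some integer $w=w(\xi)$. This integer is
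locally constant in families, so it is the same at all points of the
connected stack $\fM$.

\begin{lemma}\label{degree}
The degree of $\xi$ on the fibers of $\Px\to\PM$ is $w(\xi)$.
\end{lemma}

\begin{proof}
Take a stable $E_*$, and pull $\xi$ back to the vector space $E_{x_0}$ by
$v\mapsto(E_*,v)$. The result is a trivial line bundle, with a
$\Gm$--action coming from the isomorphisms $(E_*,v)\to(E_*,tv)$. Invertible
functions on $\Gm\times E_{x_0}$ do not depend on the second variable, so
this action is $t\cdot(v,z)=(tv,t^wz)$ for some $w$. Setting $v=0$ shows
that $w=w(\xi)$. The quotient line bundle on
$(E_{x_0}\setminus\{0\})/\Gm$ is ${\mathcal O}(w)$.
\end{proof}

\begin{lemma}\label{weights}
The image of the homomorphism $w:\Pic(\fV)\to\ZZ$ is $m\ZZ$.
\end{lemma}

\begin{proof}
The line bundles on $\fV$ with fibers
$$
\det E_{x_0}\, ,\qquad\det(F_{i,j}/F_{i,j+1})\, ,\qquad
\det H^0(X,E)\otimes\det H^1(X,E)^*
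$$
have $w$ equal to $n$, $r_{i,j}$ and $d+n(1-g)$ respectively. These
integers generate $m\ZZ$.

For the other inclusion, choose a line bundle $L'$ on $X$ with
$(L')^{\otimes m}\cong L$. This is possible because $m$ divides $d$ and
$\Pic^0(X)$ is divisible. Equip
$G:=L'\oplus{\mathcal O}_X^{\oplus(n/m-1)}$ with any flags of
multiplicities $r_{i,j}/m$. Then $E_*:=G_*\otimes\CC^m$ is a point of
$\fM$, on which ${\rm GL}(m,\CC)$ acts by automorphisms. For any line
bundle $\xi$ on $\fV$, this group acts on the fiber at $(E_*,0)$ by a
character, hence by $\det^e$ for some $e\in\ZZ$. So a scalar $t$ acts as
$t^{me}$, and $w(\xi)=me$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
By (B4) and Proposition \ref{vanish}, there is an exact sequence
$$
\Pic(\Px)\,\longrightarrow\,\ZZ\,\longrightarrow\,\Br(\PM)
\,\longrightarrow\,0
$$
in which $1$ maps to the class of $\Px$, up to sign. By Lemmas
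\ref{extend}, \ref{degree} and \ref{weights}, the image of the first
homomorphism is $m\ZZ$.
\end{proof}

\section{Existence of a universal parabolic bundle}

As in \cite{BD}, one recovers the known criterion for a universal family
(\cite[Proposition 3.2]{BY}, \cite[Corollary 6.3]{Ho1}): for a nonempty
open subset $U\subset\PM$, a universal parabolic bundle on $X\times U$
exists exactly when $m=1$.

Suppose that such a bundle exists. Then $\Px\vert_U$ is the
projectivization of a vector bundle, so the class of $\Px$ is zero by
(B1). Theorem \ref{thm} now gives $m=1$.

Conversely, let $m=1$. By Lemma \ref{weights} there is a line bundle $\xi$
on $\fV$ with $w(\xi)=1$; let $\xi_0$ be its restriction to the zero
section $\fM$. The scalars act trivially on
${\mathcal E}\otimes\xi_0^{-1}$. Therefore this bundle, together with its
flags, descends from $X\times\fM^s$ to $X\times\PM$.

\end{document}
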